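\documentclass[11pt,oneside,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\dist}{dist}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\claim}[1]{\medskip\noindent\underline{Claim~#1:}}
\newcommand{\claimproof}[1]{\smallskip\noindent\underline{Proof of Claim~#1:}}
\newcommand{\qedclaim}{\hfill$\diamond$\medskip}

\title{The optimal exponent for distance-preserving graph contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $(\alpha,\beta)$-contraction of a graph is a set of edges whose contraction leaves any two vertices of distance $x$ at distance at least $x/\alpha-\beta$.
Bernstein, D\"aubel, Disser, Klimm, M\"utze and Smolny showed that every unweighted $n$-vertex graph has a $(2k-1,1)$-contraction leaving at most $n^{1+1/k}$ edges.
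They derived a lower bound of $\Omega(n^{1+1/(2k)})$ from Erd\H{o}s' girth conjecture and asked to close the gap.
We prove that the answer is $\Theta(n^{1+1/(2k-1)})$ for every fixed integer $k\geq 1$, without assuming any conjecture.
More generally, for all fixed $\alpha\geq 1$ and $\beta\geq 0$ the worst-case number of remaining edges is $n^{1+1/(2r+1)-o(1)}$, where $r=\lfloor\min\{\alpha-1,\alpha\beta\}/2\rfloor$, and we determine the exponent for non-affine tolerance functions as well.
In particular, and in contrast to spanners, raising the additive error from $1$ to a larger constant never improves the exponent.
Our upper bound is attained by a deterministic polynomial-time algorithm, and up to a constant factor in near-linear expected time.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A graph can be made smaller by deleting edges or by contracting them.
Deletions increase distances, and the theory of \emph{spanners} describes how many edges have to be kept to control this increase.
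Contractions decrease distances.
The corresponding theory was initiated by Bernstein, D\"aubel, Disser, Klimm, M\"utze and Smolny~\cite{BDD}.

Let $G=(V,E)$ be a connected graph with unit length edges.
For $C\subseteq E$, let $G/C$ be the simple graph that results from contracting $C$, and let $\dist_{G/C}(u,v)$ be the distance between the images of $u,v\in V$ in it.
Given a non-decreasing \emph{tolerance function} $\varphi$, the set $C$ is a \emph{$\varphi$-contraction} if
\[
\dist_{G/C}(u,v)\geq \varphi(\dist_G(u,v))\qquad\text{for all }u,v\in V.
\]
For $\varphi(x)=x/\alpha-\beta$ with $\alpha\geq 1$ and $\beta\geq 0$ it is called an \emph{$(\alpha,\beta)$-contraction}.
To exclude trivial cases, we assume that $\varphi(x)\leq x$ for $x\geq 0$ and that $\varphi$ takes some positive value.

How much compression can be guaranteed?
Let $f_\varphi(n)$, or $f_{\alpha,\beta}(n)$ in the affine case, be the least number such that every connected $n$-vertex graph has a $\varphi$-contraction leaving at most this many edges.
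The main asymptotic results of~\cite{BDD} state that for integers $k\geq 1$
\begin{equation}
\label{eq:old}
\Omega\big(n^{1+1/(2k)}\big)\leq f_{2k-1,1}(n)\leq n^{1+1/k},
\end{equation}
where the lower bound assumes Erd\H{o}s' girth conjecture.
Closing this gap is posed there as an open problem.
We show that for $k\geq 2$ neither exponent is the true one, and we find the exponent of $f_\varphi$ for every $\varphi$.

\subsection{Our results}
\label{sec:results}

Suppose that we contract disjoint connected subgraphs of radius at most $r$.
Then a path with $t$ edges in the contracted graph lifts to a path with at most $(2r+1)t+2r$ edges in $G$.
So we obtain a $\varphi$-contraction whenever
\begin{equation}
\label{eq:radius}
\varphi\big((2r+1)t+2r\big)\leq t\qquad\text{for all integers }t\geq 0.
\end{equation}
Let $r(\varphi)$ be the largest integer $r\geq 0$ satisfying~\eqref{eq:radius}.
For $\varphi(x)=x/\alpha-\beta$, condition~\eqref{eq:radius} says that $2r+1\leq\alpha$ and $2r\leq\alpha\beta$, so
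\[
r(\varphi)=\big\lfloor \min\{\alpha-1,\alpha\beta\}/2\big\rfloor .
\]
Our main result is that this one parameter determines the exponent.

\begin{thm}
\label{thm:main}
Fix a tolerance function $\varphi$ and let $r:=r(\varphi)$. Then
\[
n^{1+1/(2r+1)}\, e^{-O(\sqrt{\log n\log\log n})}\leq f_\varphi(n)\leq n^{1+1/(2r+1)} .
\]
If $\varphi(2r+2)>0$, which in the affine case means $\alpha\beta<2r+2$, then $f_\varphi(n)=\Theta(n^{1+1/(2r+1)})$.
In particular, $f_{2k-1,1}(n)=\Theta(n^{1+1/(2k-1)})$ for every fixed integer $k\geq 1$.
\end{thm}

Table~\ref{tab:results} lists some special cases next to the earlier bounds.

\begin{table}[ht]
\caption{Bounds on $f_{\alpha,\beta}(n)$ for a fixed integer $k\geq 1$. A star marks bounds that assume the girth conjecture.}
\label{tab:results}
\footnotesize
\begin{tabular}{lllll}
\toprule
$(\alpha,\beta)$ & Lower bound in \cite{BDD} & Upper bound in \cite{BDD} & This paper & Theorems\\
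\midrule
$(2k-1,1)$ & $\Omega(n^{1+1/(2k)})^*$ & $n^{1+1/k}$ & $\Theta(n^{1+1/(2k-1)})$ & \ref{thm:upper}, \ref{thm:diam}\\[1mm]
$(2k,1)$ & $\Omega(n^{1+1/(2k+1)})^*$ & $n^{1+1/k}$ & $n^{1+1/(2k-1)-o(1)}$ & \ref{thm:upper}, \ref{thm:chain}\\[1mm]
$(1,k)$ & $n^{4/3-o(1)}$ & $O(n^2/k)$ & $\Theta(n^2/k)$ & \ref{thm:second}\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection*{Upper bounds}
Every graph can be partitioned into connected sets of radius at most $r$ of which at most $n^{1+1/(2r+1)}$ pairs are adjacent (Theorem~\ref{thm:upper}).
Such a partition can be found deterministically in polynomial time.
At the cost of a constant factor it can be found in expected time $O(m\log^6 n)$, where $m$ is the number of edges (Theorem~\ref{thm:fast}).
In both results $r$ may depend on $n$.

\subsubsection*{Lower bounds}
If $\varphi$ forbids merging vertices at distance $2r+2$, a random graph gives a matching lower bound (Theorem~\ref{thm:diam}).
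The general case is harder, because a large additive error allows any graph of small diameter to be contracted to a point.
We construct a graph in which every sparse contraction shortens some long path by as much as sets of radius $r+1$ can in the worst case (Theorem~\ref{thm:chain}).
It consists of copies of a tensor power of a random graph, linked according to a group without short relations.

\subsubsection*{Lower-order terms}
When $\varphi(2r+2)\leq 0$, Theorem~\ref{thm:main} leaves a factor $n^{o(1)}$ undetermined.
Some such factor is unavoidable, since $f_{2,1}(n)=O(n^2/\log n)$ (Theorem~\ref{thm:second}).

\subsection{Comparison with previous results}

The upper bound in~\eqref{eq:old} comes from the ball-growing partition of Awerbuch~\cite{Awe}, and we are not aware of an earlier improvement of either side of~\eqref{eq:old}.
That partition is computed deterministically in time $O(m)$, which our algorithms do not match.
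We note that~\cite{BDD} states the bound $n^{1+1/k}$ for real $k\geq 1$, but the proof there gives radius $\lceil k\rceil-1$ and so requires $k$ to be an integer.
By Theorem~\ref{thm:main}, this bound on the number of edges is true for all real $k\geq 2$ and false for $1<k<2$.

Our partition also begins by removing balls as in~\cite{Awe}.
It then uses that once there are few clusters, one can afford an edge for every pair of them.
This idea appears in the cluster--cluster joining step of the spanner algorithm of Baswana and Sen~\cite{BS}.
Their clusters from different rounds overlap, whereas a contraction needs a single partition.

Theorem~\ref{thm:main} separates contractions from spanners in two ways.
Spanners with stretch $2k-1$ have $O(n^{1+1/k})$ edges~\cite{ADD}, which is tight under the girth conjecture, so here contractions are sparser.
On the other hand, spanners gain a lot from a constant additive error.
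There are $(1,2)$-spanners with $n^{3/2+o(1)}$ edges~\cite{ACIM}, and $(1+\varepsilon,\beta)$-spanners with $O(n^{1+\varepsilon})$ edges for some $\beta=\beta(\varepsilon)$~\cite{EP}.
It was asked in~\cite{BDD} whether additive spanners have an analogue for contractions, and the lower bound $n^{4/3-o(1)}$ was deduced there from the work of Abboud and Bodwin~\cite{AB}.
The answer is negative even if a multiplicative error is allowed as well: $f_{\alpha,\beta}(n)=n^{2-o(1)}$ for all fixed $\alpha<3$ and $\beta$.

\subsection{Further related work}

Later work on contractions has addressed optimization questions.
Jain~\cite{Jai} studied the inapproximability of additive weak contractions, and Madani and Maheshwari~\cite{MM} studied the reweighting of paths and trees after a contraction.

Several of our tools have precedents.
Conlon~\cite{Con} constructed dense graphs with few paths of a given length between any two vertices.
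We use a weaker form of this property in place of large girth.
We also need to cover sets of diameter $2r$ by a bounded number of balls of radius $r$, a property that Chepoi, Estellon and Vax\`es~\cite{CEV} established for planar graphs of diameter $2r$.
Matrix groups without short relations were used to build graphs of large girth by Margulis~\cite{Mar}.
Our fast algorithm relies on the size estimator of Cohen~\cite{Coh}.
From Fahrbach et al.~\cite{FMP} we take the idea of using such an estimator only to simulate a random process that is independent of it.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:upper} contains the upper bound and the algorithms.
The two lower bounds are proved in Sections~\ref{sec:diam} and~\ref{sec:general}, and the latter ends with the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:second} deals with lower-order terms.

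\section{Preliminaries}
\label{sec:prelim}

All graphs are simple and have unit length edges.
We write $n(G)$ and $m(G)$ for the numbers of vertices and edges of $G$, and $[d]:=\{1,\ldots,d\}$.
Logarithms are natural unless a base is given.
Running times count arithmetic with real numbers, and sampling them, at unit cost.

The \emph{ball} $B(v,j)$ is the set of vertices at distance at most $j$ from $v$.
A set $A\subseteq V(G)$ has \emph{radius at most $r$} if the induced subgraph $G[A]$ has a spanning tree of depth at most $r$.
Its \emph{diameter} is the largest distance between two of its vertices, measured in the whole graph~$G$.
As in~\cite{BDD}, the \emph{density} of a family of disjoint vertex sets is the number of unordered pairs of distinct sets that are joined by an edge.
The \emph{clusters} of $C\subseteq E$ are the vertex sets of the components of $(V,C)$.
Thus $m(G/C)$ is the density of the partition into clusters.

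In our lower bounds it will be enough to construct a possibly disconnected graph with at most $n$ vertices, by the following observation.

\begin{lem}
\label{lem:pad}
Every graph $G$ with at most $n$ vertices is a subgraph of a connected $n$-vertex graph $G^+$ with the following property.
If $C^+\subseteq E(G^+)$ and $C:=C^+\cap E(G)$, then $m(G^+/C^+)\geq m(G/C)$, and any $u,v$ in the same component of $G$ satisfy $\dist_{G^+}(u,v)=\dist_G(u,v)$ and $\dist_{G^+/C^+}(u,v)\leq\dist_{G/C}(u,v)$.
\end{lem}

\begin{proof}
Add isolated vertices, and then a minimal set of edges that makes the graph connected.
The new edges are bridges and lie on no path between two vertices of the same component of~$G$.
They are still bridges in $G^+/C$, so contracting them turns no other edges into loops or parallel edges.
\end{proof}

\section{Upper bounds}
\label{sec:upper}

In this section we construct partitions of small radius and density, and then show how to compute them quickly.

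\subsection{Sparse partitions of small radius}

\begin{thm}
\label{thm:upper}
For every integer $r\geq 0$, every $n$-vertex graph has a partition into sets of radius at most $r$ with density at most $n^{1+1/(2r+1)}$.
It can be computed deterministically in polynomial time.
\end{thm}

For $r=0$ we take singletons, so let $r\geq 1$, and put $D:=n^{1/(2r+1)}$.
For a vertex $v$ and $0\leq j<r$ we define the \emph{growth}
\[
\rho(v,j):=|B(v,j+1)|\,/\,|B(v,j)| .
\]
We first treat graphs in which all balls grow quickly.
There a vertex of large degree has a proportionally large ball of radius $r$, so random centers are unlikely to miss it.

\begin{lem}
\label{lem:core}
Let $G'$ be a graph with $n'\leq n$ vertices in which $\rho(v,j)\geq D$ for all $v$ and all $0\leq j<r$.
In linear time one can sample a partition of $V(G')$ into sets of radius at most $r$ whose expected density is at most $n'D$.
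Such a partition with density at most $n'D$ can be found deterministically in polynomial time.
\end{lem}

\begin{proof}
Put each vertex into a set $S$ independently with probability $p:=D^{-r}$.
Run a breadth-first search from all vertices of $S$ simultaneously, up to depth $r$.
The trees of the resulting forest are parts of our partition, and every vertex that is not reached forms a part by itself.
The density is at most
\[
X:=\binom{|S|}{2}+\sum_{v:\,B(v,r)\cap S=\emptyset}\deg(v).
\]
As $p^2n=D$, the first term has expectation at most $n'D/2$.
By assumption $|B(v,r)|\geq D^{r-1}|B(v,1)|\geq D^{r-1}\deg(v)$.
So the expected contribution of $v$ to the sum is at most
\[
\deg(v)\,e^{-p|B(v,r)|}\leq \deg(v)\,e^{-\deg(v)/D}\leq D/e .
\]
Hence $\mathbb{E}X\leq (1/2+1/e)n'D\leq n'D$.
The expectation of $X$ is easy to compute after conditioning on the membership of some vertices in $S$.
The method of conditional expectations therefore gives the deterministic algorithm.
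\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
As long as the current graph has a pair $(v,j)$ with $\rho(v,j)<D$, we make $B(v,j)$ a part and delete it.
Balls and growth always refer to the current graph.
At the time of its deletion, a part $A$ has fewer than $D|A|$ neighbors, so it is adjacent to fewer than $D|A|$ parts that are created later.
When no such pair is left, we apply Lemma~\ref{lem:core} to the remaining graph, which has $n'$ vertices, say.
The total density is at most $(n-n')D+n'D=nD$.
\end{proof}

\subsection{A near-linear time algorithm}

The slow step above is the search for a ball of small growth, since each deletion may change many balls.

\begin{thm}
\label{thm:fast}
Given a connected graph with $n$ vertices and $m$ edges and an integer $r\geq 0$, a partition into sets of radius at most $r$ with density $O(n^{1+1/(2r+1)})$ can be computed in expected time $O(m\log^6 n)$.
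The implied constants are absolute.
\end{thm}

\begin{proof}
We may assume that $n$ is large and that $1\leq r\leq\lceil\log_2 n\rceil$, since the last value already gives density $O(n)$.
Put $\gamma:=\lceil 5\log_2 n\rceil$.
Consider the following \emph{ideal process}: until the graph is empty, choose a pair $(v,j)$ with probability proportional to $\rho(v,j)^{-\gamma}$ and delete $B(v,j)$.
If some pair has growth at most $4D$, then a pair of growth more than $8D$ is chosen with probability at most $rn2^{-\gamma}\leq n^{-3}$.
There are at most $n$ steps, so with probability $1-o(1)$ this never happens.

\claim{1}
Along the ideal process one can maintain estimates $\hat\rho(v,j)$ in expected total time $O(m\log^6 n)$ such that, with probability $1-o(1)$, we have at all times
\begin{equation}
\label{eq:accurate}
e^{-1/\gamma}\leq\hat\rho(v,j)/\rho(v,j)\leq e^{1/\gamma}\qquad\text{for all pairs }(v,j).
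\end{equation}

\claimproof{1}
Give the vertices independent exponential labels of mean $1$, and let $\mu(v,j)$ be the least label in $B(v,j)$, for $0\leq j\leq r$.
The ideal process is independent of the labels, so we may condition on its whole course.
Then $\mu(v,j)$ is exponential with mean $1/|B(v,j)|$.
By the Chernoff bound, its average over $J=O(\gamma^2\log n)$ independent labelings is within a factor $e^{1/(2\gamma)}$ of this mean with probability at least $1-n^{-5}$.
Taking quotients of these averages and a union bound gives~\eqref{eq:accurate}.

For $j\geq 1$, the value $\mu(v,j)$ is the minimum of $\mu(w,j-1)$ over $w\in B(v,1)$.
We keep these values in one heap for each $(v,j)$, and after a deletion we propagate changes in increasing order of $j$.
A change or removal of $\mu(v,j)$ costs $O((\deg(v)+1)\log n)$.
When a ball shrinks from size $b$ to size $b'$, its least label changes with probability $1-b'/b\leq\log(b/b')$.
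So each $\mu(v,j)$ changes at most $\log n$ times in expectation, and the expected total time is $O(Jrm\log^2n)=O(m\log^6n)$.
\qedclaim

Our algorithm maintains these estimates.
It stores the weights $\hat\rho(v,j)^{-\gamma}$ in a balanced tree with subtree sums and maxima, at a cost of $O(\log n)$ per change.
While some estimate is smaller than $2D$, it performs the following \emph{trial}.
It draws a pair $(v,j)$ with probability proportional to its weight, computes $\rho(v,j)$ by breadth-first search, and deletes $B(v,j)$ with probability
\[
\min\big\{1,\ e^{-1}\big(\hat\rho(v,j)/\rho(v,j)\big)^{\gamma}\big\}.
\]

Suppose that~\eqref{eq:accurate} holds.
Then the second term of this minimum lies in $[e^{-2},1]$.
Hence, given the labels and the past, the next deleted ball is chosen with probability exactly proportional to $\rho(v,j)^{-\gamma}$.
We can therefore couple the algorithm with an ideal process that is independent of the labels, so that they agree until the algorithm stops or~\eqref{eq:accurate} fails.
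The search in a trial takes time $O(\sum_{w\in B(v,j)}(\deg(w)+1))$, and with probability at least $e^{-2}$ the vertices in this sum are then deleted.
So while the two processes agree, the trials take expected total time $O(m+n\log n)$.

With probability $1-o(1)$, the bounds~\eqref{eq:accurate} always hold and all deleted balls have growth at most $8D$, because an estimate below $2D$ implies a growth below $4D$.
In that case all pairs in the remaining graph have growth at least $D$.
The random partition of Lemma~\ref{lem:core} then completes the deleted balls to a partition of expected density at most $8nD$.
By Markov's inequality, with probability at least $1/2$ a run ends within time $O(m\log^6n)$ and has density $O(nD)$.
The density can be computed in linear time, and we restart whenever one of the two bounds is exceeded.
\end{proof}

\section{Lower bounds for clusters of bounded diameter}
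\label{sec:diam}

In this section we show that Theorem~\ref{thm:upper} is tight up to a constant factor, even if radius $r$ is relaxed to diameter $2r+1$.

\begin{thm}
\label{thm:diam}
Fix an integer $r\geq 0$.
For all large $n$ there is a connected $n$-vertex graph $G$ such that $m(G/C)=\Omega(n^{1+1/(2r+1)})$ whenever all clusters of $C$ have diameter at most $2r+1$.
\end{thm}

The theorem will follow from part~(iv) of the next lemma.
The other parts are needed again in Section~\ref{sec:general}.

\begin{lem}
\label{lem:base}
For every integer $r\geq 0$ there is a constant $K\geq 1$ such that for all large $h$, with $D:=h^{1/(2r+1)}$, some bipartite graph $H$ with $h$ vertices on each side has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item $H$ has at least $hD/2$ edges and no cycle of length at most $2r+1$.
\item Any two vertices are joined by at most $K\log h$ paths of length at most $2r+1$.
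\item Every set of diameter at most $2r+1$ is covered by at most $K$ balls of radius $r$.
\item Every partition of $V(H)$ into sets of diameter at most $2r+1$ has density at least $hD/K$.
\end{enumerate}
\end{lem}

\begin{proof}
For $r=0$ the complete bipartite graph works, so let $r\geq 1$.
Implied constants depend only on $r$.
Put $T:=4r^3(r+1)+2$ and $N:=4r^2T+2r$, and for a graph $F$ define
\[
\sigma(F):=(2r+1)\,n(F)-2r\,m(F).
\]
Let $H_0$ be the random bipartite graph with $h$ vertices on each side and edge probability $p:=D/h=h^{-2r/(2r+1)}$.
With probability $1-o(1)$ the following statements hold.
\begin{enumerate}[label=(\alph*),leftmargin=9mm]
\item $H_0$ has at least $3hD/4$ edges and maximum degree at most $2D$.
\item $H_0$ has at most $h$ cycles of length at most $2r$.
\item Every subgraph $F$ of $H_0$ with at most $N$ vertices has $\sigma(F)\geq 0$.
\item No two vertices are joined by $\lceil\log h\rceil$ edge-disjoint paths of length $2r+1$.
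\end{enumerate}
Indeed, (a) follows from the Chernoff bound, and the expected number of cycles in~(b) is $O(D^{2r})=o(h)$.
A fixed graph $F$ has $O(h^{\sigma(F)/(2r+1)})$ copies in expectation, which gives~(c).
For two given vertices and $j=\lceil\log h\rceil$, the expected number of families of $j$ paths as in~(d) is at most $(h^{2r}p^{2r+1})^j/j!=1/j!=o(h^{-2})$.

Let $H$ arise from $H_0$ by deleting one edge from each cycle in~(b).
As $H$ is bipartite, it satisfies~(i).
For $R\subseteq V(H)$, let $F(R)$ be the subgraph of $H$ formed by $R$ and all paths of length at most $2r$ with both ends in $R$.

\claim{1}
If $|R|\leq T$, then $F(R)$ has at most $4r^2|R|$ vertices.

\claimproof{1}
We can build $F(R)$ from the edgeless graph on $R$ by repeatedly adding an \emph{ear}: a path of some length $1\leq\ell\leq 2r$ whose ends are already present and whose edges and inner vertices are new.
An ear adds at most $2r-1$ vertices and changes $\sigma$ by $(2r+1)(\ell-1)-2r\ell=\ell-2r-1\leq -1$.
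Initially $\sigma=(2r+1)|R|$.
After $(2r+1)|R|+1$ ears we would have a graph with at most $N$ vertices and $\sigma<0$, contradicting~(c).
So $F(R)$ has at most $|R|+(2r-1)(2r+1)|R|=4r^2|R|$ vertices.
\qedclaim

Claim~1 with $|R|=2$ shows that any two vertices $u,w$ are joined by $O(1)$ paths of length at most $2r$.
Consequently, a given edge lies on $O(1)$ paths of length $2r+1$ from $u$ to $w$.
By~(d), a maximal edge-disjoint family of such paths has $O(\log h)$ edges, and every such path uses one of them.
This proves~(ii).

\claim{2}
Every set $A$ of diameter at most $2r$ is covered by at most $4r^2T$ balls of radius $r$.

\claimproof{2}
Starting from $R=\emptyset$, repeatedly add to $R$ a vertex of $A$ whose distance from every vertex of the current graph $F(R)$ exceeds $r$.
If this becomes impossible while $|R|<T$, then the balls of radius $r$ around the vertices of $F(R)$ cover $A$, and we are done by Claim~1.
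So suppose that we reach $|R|=T$.

We first show that every ball $B(z,r)$ contains at most $r+1$ vertices of $R$.
Let $b_1,b_2,\ldots$ be these vertices in the order in which they were chosen.
In a breadth-first search tree of $B(z,r)$ rooted at $z$, let $z_j$ be the lowest common ancestor of $b_1,\ldots,b_j$.
Either $z_j=b_1$, or $z_j$ lies on the tree path between two of $b_1,\ldots,b_j$, and this path has length at most $2r$.
In both cases $z_j$ belongs to $F(\{b_1,\ldots,b_j\})$.
Thus $b_{j+1}$ has distance more than $r$ from $z_j$ and does not lie in the subtree of $z_j$.
Hence $z_{j+1}$ is a proper ancestor of $z_j$.
As the tree has depth at most $r$, the sequence has at most $r+1$ terms.

For any two vertices of $R$, a shortest path between them lies in $F(R)$ and contains a vertex within distance $r$ of both.
Each vertex of $F(R)$ plays this role for at most $\binom{r+1}{2}$ pairs.
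So $\binom T2\leq 4r^2T\binom{r+1}{2}$, that is, $T-1\leq 4r^3(r+1)$.
This contradicts the choice of $T$.
\qedclaim

A set of diameter at most $2r+1$ meets each side of $H$ in a set of diameter at most $2r$.
So Claim~2 implies~(iii).
Together with~(a), it also shows that these intersections have size at most $s:=4r^2T(2D+1)^r$.
Note that $ps^2=O(D^{2r+1}/h)=O(1)$.

For~(iv) we need one more property of $H_0$.
Fix a partition of each side into sets of size at most $s$.
Two sets $A,B$ on opposite sides are adjacent in $H_0$ with probability
\[
1-(1-p)^{|A||B|}\geq\frac{p|A||B|}{1+p|A||B|}\geq\frac{p|A||B|}{1+ps^2},
\]
and these events are independent.
So the expected number of adjacent pairs is at least $ph^2/(1+ps^2)\geq 2chD$ for a constant $c>0$.
By the Chernoff bound there are at least $chD$ of them, except with probability $e^{-chD/4}$.
There are at most $h^{2h}$ choices for the two partitions, and $\log h=o(D)$.
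So with probability $1-o(1)$ the bound holds for all choices, and we take $H_0$ to have this property too.

Now consider a partition as in~(iv), and split each part according to the two sides.
At least $chD-h$ pairs of the resulting sets are adjacent in $H$.
Each original part accounts for at most one of these pairs, and each adjacent pair of original parts for at most two.
So the density is at least $(chD-3h)/2$, which proves~(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Apply Lemma~\ref{lem:base}~(iv) with $h=\lfloor n/2\rfloor$, and then Lemma~\ref{lem:pad}.
\end{proof}

\section{Lower bounds for general tolerance functions}
\label{sec:general}

In this section we drop the restriction on individual clusters.
We only assume that distances are preserved at one fixed scale, which may be arbitrarily large.

\begin{thm}
\label{thm:chain}
For all integers $r,t\geq 0$ there is a constant $c$ such that for all large $n$ some connected $n$-vertex graph $G$ has the following property.
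If $C\subseteq E(G)$ satisfies
\[
m(G/C)<n^{1+1/(2r+1)}\,e^{-c\sqrt{\log n\log\log n}},
\]
then there are vertices $u,v$ with $\dist_{G/C}(u,v)\leq t$ and $\dist_G(u,v)\geq(2r+3)t+2r+2$.
\end{thm}

By Lemma~\ref{lem:base}, a sparse contraction of $H$ merges two vertices at distance at least $2r+2$.
We would like to link copies of $H$ so that $t+1$ such pairs line up along a shortest path.
Since we do not know in advance which pairs will be merged, every vertex needs its own exit to other copies.
This takes polynomially many copies and spoils the exponent.
We therefore replace $H$ by a tensor power, in which large distances are witnessed by single coordinates.
One exit for each value of each coordinate then suffices, and only $n^{o(1)}$ copies are needed.

\subsection{Tensor powers}

Let $H$, $h$, $D$ and $K$ be as in Lemma~\ref{lem:base}, and put $K_1:=(2r+1)K^3$.
The graph $H^d$ has vertex set $V(H)^d$, and $x,y$ are adjacent if $\{x_i,y_i\}\in E(H)$ for all $i\in[d]$.
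An \emph{arc} is an ordered pair of adjacent vertices.
The number of arcs of $H^d$ is
\[
M:=(2m(H))^d\geq(hD)^d .
\]
We call $x$ and $x'$ \emph{$i$-far} if $\dist_H(x_i,x_i')\geq 2r+2$.

\begin{lem}
\label{lem:power}
Let $h$ be large and $1\leq d\leq D/16$.
Suppose that $W\subseteq V(H^d)$ spans at least $M/2$ arcs.
Consider a partition of $W$ in which no two vertices of the same part are $i$-far for any $i\in[d]$.
Then its density is at least
\[
\frac1{16}\Big(\frac{hD}{K_1\log h}\Big)^d .
\]
\end{lem}

\begin{proof}
For each part $A$ and each $i\in[d]$, the set $\{x_i:x\in A\}$ has diameter at most $2r+1$.
By Lemma~\ref{lem:base}~(iii), it is covered by the balls of radius $r$ around a set $Z_i(A)$ of at most $K$ vertices.
For every $x\in A$ fix a path $P_i(x)$ in $H$ of length at most $r$ from $x_i$ to $Z_i(A)$.

Call an arc $(x,y)$ inside $W$ \emph{bad} if for some $i$ the edge $\{x_i,y_i\}$ is the first edge of $P_i(x)$ or of $P_i(y)$, and \emph{good} otherwise.
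Fix $i$.
If $\{x_i,y_i\}$ is the first edge of $P_i(x)$, then $y_i$ is determined by $x$.
So such an arc is determined by $x_i$ and the pairs $(x_j,y_j)$ for $j\neq i$, and there are at most $2h(2m(H))^{d-1}\leq 2M/D$ of them.
The same holds with $P_i(y)$ in place of $P_i(x)$.
Hence at most $4dM/D\leq M/4$ arcs are bad, and at least $M/4$ are good.

Let $(x,y)$ be a good arc from a part $A$ to a part $B$, possibly with $A=B$.
Neither $P_i(x)$ nor $P_i(y)$ contains the edge $\{x_i,y_i\}$.
These two paths are vertex-disjoint, since otherwise this edge would lie on a cycle of length at most $2r+1$.
So $x_i$ and $y_i$ are consecutive vertices on a path of length at most $2r+1$ from $Z_i(A)$ to $Z_i(B)$.
By Lemma~\ref{lem:base}~(ii), for given $A$ and $B$ this leaves at most $K^2\cdot K\log h\cdot(2r+1)=K_1\log h$ possibilities for $(x_i,y_i)$.
Thus at most $(K_1\log h)^d$ good arcs go from $A$ to $B$.

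It follows that at least $X:=\frac14(hD/(K_1\log h))^d$ ordered pairs $(A,B)$ are joined by an arc.
For large $h$, at most $(2h)^d\leq X/2$ of them have $A=B$.
So the density is at least $X/4$.
\end{proof}

\subsection{A group without short relations}

Suppose that we are given subgroups $\Gamma_c$ of a group $\Gamma$, any two of which intersect trivially.
A \emph{letter} with \emph{label} $c$ is an element of $\Gamma_c\setminus\{1\}$.
A \emph{word} is a finite sequence of letters, and it is \emph{reduced} if consecutive letters have different labels.

\begin{lem}
\label{lem:group}
Let $q$ be a prime and $L\geq 2$ an integer.
There is a group $\Gamma$ of order at most $q^{4(L+1)}$ with $q$ subgroups of order $q$, any two of which intersect trivially, such that the following holds.
If a reduced word $w$ and a word $w'$ have the same product and total length at most $L$, then the label sequence of $w$ is a subsequence of the label sequence of $w'$.
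\end{lem}

\begin{proof}
Let $\Gamma$ be the group of invertible $2\times2$ matrices over the ring $\FF_q[Y]/(Y^{L+1})$.
For $c\in\FF_q$ put
\[
N_c:=\begin{pmatrix}1\\c\end{pmatrix}\begin{pmatrix}-c&1\end{pmatrix},\qquad
\Gamma_c:=\{I+\lambda YN_c:\lambda\in\FF_q\}.
\]
As $N_c^2=0$, the set $\Gamma_c$ is a subgroup of order $q$.
For $1\leq\ell\leq L$, the coefficient of $Y^\ell$ in $\prod_{j=1}^\ell(I+\lambda_jYN_{c_j})$ is
\[
\prod_{j=1}^{\ell}\lambda_j\cdot\prod_{j=1}^{\ell-1}(c_{j+1}-c_j)\cdot
\begin{pmatrix}1\\c_1\end{pmatrix}\begin{pmatrix}-c_\ell&1\end{pmatrix}.
\]
It is nonzero if all $\lambda_j$ are nonzero and consecutive $c_j$ differ.
So the subgroups intersect trivially (take $\ell=2$), and no nonempty reduced word of length at most $L$ has product $1$.

Turn $w'$ into a reduced word $w''$ by repeatedly multiplying two consecutive letters with the same label, dropping the result if it is $1$.
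The label sequence of $w''$ is a subsequence of that of~$w'$.
Suppose that $w''\neq w$, and remove their longest common suffix from both.
Then the concatenation $w''w^{-1}$ becomes a nonempty reduced word after at most one multiplication in the middle.
It has length at most $L$ and product $1$, which is impossible.
So $w''=w$.
\end{proof}

\subsection{Linking the copies}

We now combine the two preceding lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Put $\Lambda:=(2r+3)t+2r+2$ and $L:=\Lambda+t$.
Let $h:=\lceil e^{\sqrt{\log n\log\log n}}\rceil$, and let $H$ and $D$ be given by Lemma~\ref{lem:base}.
Let $d$ be the largest integer with $(2h)^dh^{8(L+1)}\leq n$.
For large $n$ we have
\begin{equation}
\label{eq:d}
1\leq d\leq\sqrt{\log n/\log\log n}\leq D/16 .
\end{equation}
Choose a prime $q$ with $2dh\leq q\leq 4dh$, and note that $q\leq h^2$.
Take the group $\Gamma$ from Lemma~\ref{lem:group}, and label $2dh$ of its $q$ subgroups as $\Gamma_{i,a}$, where $i\in[d]$ and $a\in V(H)$.

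The graph $G$ has vertex set $V(H^d)\times\Gamma$ and two kinds of edges.
For every $g\in\Gamma$ we put a \emph{copy} of $H^d$ on $V(H^d)\times\{g\}$.
Moreover, for all $i\in[d]$, $x\in V(H^d)$ and $g\in\Gamma$ we make the set $\{x\}\times g\Gamma_{i,x_i}$ a clique.
We call it an \emph{$i$-clique}, and its edges are \emph{links} with label $(i,x_i)$.
For each $i$, the $i$-cliques partition $V(G)$ into sets of size $q$.
The graph $G$ has at most $n$ vertices, so by Lemma~\ref{lem:pad} it suffices to prove the assertion for $G$.

Fix $C\subseteq E(G)$.
A \emph{cell} is a nonempty intersection of a cluster with a copy.
The coordinates of a vertex $(x,g)$ are those of $x$, and we use the term $i$-far accordingly.
An \emph{$i$-chain} is a sequence of vertices $u_0,v_0,u_1,v_1,\ldots,u_t,v_t$ such that
\begin{itemize}[leftmargin=7mm]
\item $u_s$ and $v_s$ lie in the same cell and are $i$-far, for $0\leq s\leq t$;
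\item $v_{s-1}$ and $u_s$ are distinct and lie in the same $i$-clique, for $1\leq s\leq t$.
\end{itemize}

\claim{1}
Every $i$-chain satisfies $\dist_{G/C}(u_0,v_t)\leq t$ and $\dist_G(u_0,v_t)\geq\Lambda$.

\claimproof{1}
The first inequality is clear.
Let $a_s$ be the $i$-th coordinate of $u_s$, and let $a_{t+1}$ be that of $v_t$.
Links preserve coordinates, so $v_s$ has $i$-th coordinate $a_{s+1}$, and
\begin{equation}
\label{eq:far}
\dist_H(a_s,a_{s+1})\geq 2r+2\qquad\text{for }0\leq s\leq t.
\end{equation}
Let $g_s\in\Gamma$ be the index of the copy containing $u_s$ and $v_s$.
For $s\in[t]$, the element $g_{s-1}^{-1}g_s$ is a letter with label $(i,a_s)$.
By~\eqref{eq:far} these letters form a reduced word, and its product is $g_0^{-1}g_t$.

Suppose that $P$ is a path from $u_0$ to $v_t$ with fewer than $\Lambda$ edges.
Its links spell a word with the same product.
By Lemma~\ref{lem:group}, the path $P$ traverses links with the labels $(i,a_1),\ldots,(i,a_t)$ in this order.
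Hence it visits vertices with $i$-th coordinates $a_0,a_1,\ldots,a_{t+1}$ in this order.
A link does not change the $i$-th coordinate, and any other edge moves it along one edge of $H$.
So by~\eqref{eq:far}, the path $P$ has at least $(t+1)(2r+2)$ edges inside copies, in addition to at least $t$ links.
These numbers add up to $\Lambda$, a contradiction.
\qedclaim

We may therefore assume that there is no $i$-chain for any $i$, and we have to show that $m(G/C)$ is large.

\claim{2}
For every $i\in[d]$ there is a set $X_i\subseteq V(G)$, containing at most one vertex of each $i$-clique, such that no two vertices outside $X_i$ in the same cell are $i$-far.

\claimproof{2}
Initially all vertices are \emph{active} and $X_i$ is empty.
We apply the following rules, one vertex at a time, for as long as possible.
\begin{enumerate}[label=(\arabic*),leftmargin=9mm]
\item If a vertex is the only active vertex of its $i$-clique, deactivate it and add it to $X_i$.
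\item If an active vertex is not $i$-far from any active vertex of its cell, deactivate it.
\end{enumerate}
Suppose that some vertex remains active.
Every active vertex then has an active $i$-far vertex in its cell, and another active vertex in its $i$-clique.
Alternating between these two steps produces an $i$-chain.
So in fact all vertices are deactivated.
Rule~(1) is applied at most once in each $i$-clique.
Of two vertices outside $X_i$ in the same cell, one was deactivated by rule~(2) while the other was active, so they are not $i$-far.
\qedclaim

For $g\in\Gamma$ let $W_g:=\{x:(x,g)\notin X_1\cup\cdots\cup X_d\}$.
For every $x$ and $i$, the set $\{x\}\times\Gamma$ is a union of $i$-cliques.
So for uniformly random $g$ we have $x\notin W_g$ with probability at most $d/q\leq 1/4$.
Each arc of $H^d$ thus lies inside $W_g$ with probability at least $1/2$, and we fix $g$ such that $W_g$ spans at least $M/2$ arcs.

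By Claim~2, the cells of this copy induce a partition of $W_g$ to which Lemma~\ref{lem:power} applies.
Different cells of one copy belong to different clusters, so
\[
m(G/C)\geq\frac1{16}\Big(\frac{hD}{K_1\log h}\Big)^d=\frac{(h^d)^{1+1/(2r+1)}}{16\,(K_1\log h)^d}.
\]
The maximality of $d$ gives $h^d\geq n\,2^{-d-1}h^{-8L-9}$.
Therefore
\[
m(G/C)\geq n^{1+1/(2r+1)}\,e^{-O(\log h+d\log\log h)} .
\]
By the choice of $h$ and by~\eqref{eq:d}, we have $\log h+d\log\log h=O(\sqrt{\log n\log\log n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Contract all edges inside the parts given by Theorem~\ref{thm:upper}.
If $\dist_{G/C}(u,v)=t$, then $\dist_G(u,v)\leq t+2r(t+1)$, and so $\varphi(\dist_G(u,v))\leq t$ by~\eqref{eq:radius}.
This proves the upper bound.

By the maximality of $r$, there is an integer $t\geq 0$ with $\varphi((2r+3)t+2r+2)>t$.
For this $t$, a $\varphi$-contraction admits no pair $u,v$ as in Theorem~\ref{thm:chain}, which proves the general lower bound.
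Finally, if $\varphi(2r+2)>0$, then all clusters of a $\varphi$-contraction have diameter at most $2r+1$, and Theorem~\ref{thm:diam} applies.
\end{proof}

\section{Lower-order terms}
\label{sec:second}

In this section we look more closely at two cases with $r(\varphi)=0$.
They show that when $\varphi(2r+2)\leq 0$, the upper bound of Theorem~\ref{thm:main} may or may not give the exact order of magnitude.

\begin{thm}
\label{thm:second}
The following bounds hold with absolute implied constants.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item $f_{1,k}(n)=\Omega(n^2/k)$ for all integers $1\leq k\leq n/9$.
\item $f_{2,1}(n)=O(n^2/\log n)$.
\end{enumerate}
\end{thm}

Part~(i) matches the upper bound $O(n^2/k)$, which is stated in~\cite{BDD} and goes back to Bernstein and Chechik~\cite{BC}.

\begin{proof}
(i)
Split the vertices into $8k+1$ layers of nearly equal size, and join consecutive layers completely.
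Group the $8k$ gaps between layers into $2k$ blocks of four consecutive gaps.
Given a $(1,k)$-contraction $C$, call a block \emph{hit} if $C$ contains an edge in one of its first three gaps.
Some shortest path from the first to the last layer passes through such an edge in every hit block, so at most $k$ blocks are hit.
In each of the other blocks, the two layers at the second gap consist of singleton clusters.
These blocks contribute at least $k\lfloor n/(8k+1)\rfloor^2$ edges to $G/C$.

(ii)
Let $n$ be large and $s:=\lfloor\frac12\log_3n\rfloor$.
Initially all vertices are unmarked.
While some vertex has at least $n/s$ unmarked neighbors, add it to a set $S$ and mark its neighbors.
In the end $|S|\leq s$, and at most $n^2/s$ edges have an unmarked end.
The \emph{type} of a marked vertex $u$ is the vector $(\dist_G(u,p))_{p\in S}$.
As $u$ has a neighbor in $S$, there are at most $s3^s\leq s\sqrt n$ types.

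Choose a maximal family of vertex-disjoint stars in $G$, each having at least $n^{1/4}$ leaves that are all marked and of one type.
Let $C$ consist of the edges of these stars.
There are at most $n^{3/4}$ stars, so they are incident to at most $n^{7/4}$ edges of $G/C$.
By maximality, a vertex outside the stars has at most $sn^{3/4}$ marked neighbors outside the stars.
So $m(G/C)\leq n^2/s+(s+1)n^{7/4}=O(n^2/\log n)$.

It remains to show that $\dist_G(u,v)\leq 2t+2$ if $\dist_{G/C}(u,v)=t$.
This is clear for $t=0$, and we use induction on $t$.
Let $\{u',w\}$ be an edge of $G$ by which a shortest path in $G/C$ from $u$ to $v$ leaves the cluster of $u$, with $u'$ in that cluster.
If $\dist_G(u,u')\leq 1$, then $\dist_G(u,v)\leq 2+\dist_G(w,v)\leq 2+2t$.
Otherwise $u$ and $u'$ are leaves of one star, so they have a common neighbor $p\in S$.
The function $\dist_G(p,\cdot)$ varies by at most $1$ on each cluster and on each edge.
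Following the path from $u'$ through $t$ edges and $t$ further clusters gives $\dist_G(p,v)\leq 1+2t$, and hence $\dist_G(u,v)\leq 2t+2$.
\end{proof}

\end{document}
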